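\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\HF}{\mathrm{HF}}
\newcommand{\HFf}{\mathrm{HF}_{\mathrm{fixed}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\hfl}{h_{\mathrm{Fl}}}
\newcommand{\hser}{h_{\mathrm{Ser}}}
\newcommand{\hhh}{h_{\mathrm{HH}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Se}{\mathsf{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
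\numberwithin{equation}{section}

\begin{document}

\title[Strict inequality between two entropies]{Categorical and Floer-theoretic entropies: strict inequality and an exact formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Lee proved that the Floer-theoretic entropy of a compactly supported exact symplectic automorphism of a Weinstein manifold is at most its categorical entropy, and left open whether the two can differ. We show that they can, over every coefficient field and in all sufficiently large dimensions. In characteristic zero, we find products of Dehn twists on affine Fermat cubics that have positive categorical entropy, while their fixed-point Floer homology grows at most linearly.

We also complete the inequality to an equality. Over $\mathbb{F}_2$, the categorical entropy is recovered from fixed-point Floer homology once a single auxiliary Dehn twist is allowed.
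\end{abstract}

\maketitle

\section{Introduction}
\label{section introduction}

There are two classical ways to measure the complexity of a diffeomorphism. One can count its periodic points, or one can watch how fast it stretches submanifolds. For symplectic automorphisms, Floer theory gives a version of each measurement that is invariant under isotopy.

Let $W$ be a Weinstein manifold and let $f$ be a compactly supported exact symplectic automorphism of $W$. The first measurement is the {\em Floer-theoretic entropy} $\hfl(f)$ of \cite{Smith}, the exponential growth rate of the fixed-point Floer homology of $f^n$. The second is the {\em categorical entropy} $\hcat(f)$ of \cite{DHKK}, the exponential growth rate of the number of generators of the wrapped Fukaya category needed to build $f^n(L)$. Lee \cite[Theorem 1.1]{Lee} proved that
\begin{equation}
\label{eqn Lee}
\hfl(f)\le \hcat(f).
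\end{equation}
He showed that equality holds for automorphisms of Penner type. He also gave an automorphism of the closed four-torus for which the inequality is strict, and left open whether this can happen on a Weinstein manifold. The torus example contains an irrational translation as a factor, so it has no direct analogue among exact, compactly supported maps.

Our main result settles the question.

\begin{thm}
\label{thm strict}
Let $\K$ be a field. For every sufficiently large $d$, there are a Weinstein manifold $W$ of dimension $2d$, homotopy equivalent to a wedge of $d$-spheres, and a product $f$ of Dehn twists on $W$, for which the following hold with coefficients in $\K$.
\begin{enumerate}
\item $\hfl(f)<\hcat(f)$.
\item If $\K$ has characteristic zero, one can take $W=\{z_0^3+\dots+z_d^3=1\}$ and arrange that
\[\dim\HFf(f^n)=O(n)\quad\text{and}\quad\hcat(f)\ge\log 9.\]
\end{enumerate}
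\end{thm}

Passing to powers of $f$ makes the difference of the two entropies arbitrarily large. In characteristic zero, positivity of $\hcat$ does not even imply positivity of $\hfl$. By \cite{BL}, every compactly supported representative of the mapping class in (2) has topological entropy at least $\log 9$. Yet its rational fixed-point Floer homology grows no faster than that of a single Dehn twist.

\begin{proof}[Proof sketch]
An ordered collection of Lagrangian spheres has a directed Fukaya category $A$, with Serre functor $\Se$. Let $f$ be the product of the Dehn twists along the spheres. We first bound $\hfl(f)$ from above by the growth rate of $\HH_*(A,\Se^n)$, and $\hcat(f)$ from below by the entropy of $\Se$. Next we show that every directed category defined over the sphere spectrum comes from Lagrangian spheres. It then remains to find algebraic examples in which the two growth rates differ.

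In characteristic zero, we glue two copies of a variety along an abelian surface with non-torsion normal bundle. The gluing creates entropy, and the normal bundle kills almost all of the Hochschild homology. Over a finite field every line bundle of degree zero on an elliptic curve is torsion, so a different idea is needed. There we glue along two isogenies whose composites typically have far fewer components of fixed points than their degree suggests.
\end{proof}

Since \eqref{eqn Lee} is not an equality, one may ask what is missing from its left side. The answer is one Dehn twist, which does not depend on $f$.

\begin{thm}
\label{thm formula}
Use coefficients in $\mathbb{F}_2$. Let $W$ be the completion of a Weinstein domain $W_0$ of dimension at least $4$, with $2c_1(W)=0$ and nonzero wrapped Fukaya category. There are a Weinstein manifold $W'\supset W_0$ and a Lagrangian sphere $S\subset W'$ such that every graded exact symplectic automorphism $f$ supported in the interior of $W_0$ satisfies
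\[\hcat(f)=\max\Big\{\hfl(f),\ \limsup_{n\to\infty}\tfrac1n\log_+\dim\HFf(f^n\circ\tau_S)\Big\}.\]
Here the last group is computed in $W'$, and the two entropies are computed in $W$.
\end{thm}

Every compactly supported mapping class has a representative supported in $W_0$. The proof of Theorem \ref{thm formula} uses \eqref{eqn Lee}, and Theorem \ref{thm strict} shows that the second term cannot be dropped.

The following earlier works are the closest to ours.
\begin{itemize}
\item Kikuta and Ouchi \cite{KO} proved the algebraic counterpart of \eqref{eqn Lee} for smooth proper dg categories, and asked when equality holds. They record Takahashi's remark that it fails for the identity functor of a phantom category, whose Hochschild homology vanishes. In our examples it fails for the Serre functor of a category with a full exceptional collection, and the categorical entropy is positive.
\item The relation between the monodromy of a Lefschetz fibration and Hochschild homology was conjectured by Seidel \cite{Sei01,Sei06}, and its extension to iterates is also his; see \cite{Sei18}. Ma'u and Perutz announced a proof of the conjecture, and Bai and Seidel have announced related work. Zhang \cite{Zhang} proved a version over $\mathbb{F}_2$ under a nondegeneracy assumption. Section \ref{subsection first step} derives the estimate we need from the same ideas. In particular, the way we identify connecting maps follows \cite{Zhang}.
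\item The use of a non-torsion parameter to kill Hochschild groups goes back at least to \cite{BGMS}, and it is the algebraic analogue of Lee's irrational translation. Lagrangian disks with prescribed Floer theory were built from cell complexes in \cite{LS}, in the same spirit as Section \ref{subsection second step}.
\end{itemize}

\begin{remark}
Theorem \ref{thm strict} leaves two questions open. We do not know the smallest dimension in which \eqref{eqn Lee} can be strict, and our construction needs a large one. We also do not know whether $\hfl(f)=0<\hcat(f)$ is possible in positive characteristic. Note that our pair $(W,f)$ depends on the characteristic of $\K$.
\end{remark}

\section{Setting, notation, and preliminaries}
\label{section setting}

\subsection{Symplectic topological background}
\label{subsection background}
Weinstein manifolds are of finite type and satisfy $2c_1=0$. Lagrangians are exact and graded. Automorphisms are exact, graded and compactly supported. When $\operatorname{char}\K\ne2$ we only work with $2$-connected manifolds and spin Lagrangians.

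We replace $A_\infty$-categories by dg models. Functors are bimodules, and morphisms of functors are taken in the derived category of bimodules. The symbol $\Hom$ includes all degrees, and $*$ denotes the linear dual.

Let $\dim W=2d$, and let $\cF$ be the full subcategory of the wrapped Fukaya category $\mathcal{W}(W)$ on closed Lagrangians. For a Lagrangian sphere $V$, let $\tau_V$ be the Dehn twist and put
\[T_V=\Cone\big(\Hom(V,-)\otimes V\to\id\big).\]
Let $\Gamma_g\subset W^-\times W$ be the graph of an automorphism $g$, and let $\Delta=\Gamma_{\id}$. As in \cite{Lee}, let $\cC$ be the derived partially wrapped Fukaya category of $W^-\times W$ whose stop is a small positive push-off of $\partial_\infty\Delta$. We quote the following results.

\begin{thm}
\label{thm known}
Let $K,K'$ be closed Lagrangians, $V$ a Lagrangian sphere and $g$ an automorphism.
\begin{enumerate}[label=(\alph*)]
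\item $\tau_V(K)\cong T_V(K)$ \cite[Corollary 17.17]{Sei08}.
\item Poincar\'e duality comes from an isomorphism of bimodules $\cF\cong\cF^*[-d]$ \cite[Section 12j]{Sei08}, \cite{Gan23}.
\item The assignment $(K,K')\mapsto K\times K'$ extends to a fully faithful functor $\cF^{\mathrm{op}}\otimes\cF\to\cC$ \cite[Theorem 1.5]{GPS24}. Folding strips gives $\Hom(K\times K',\Gamma_g)\cong\HF(K',gK)$, compatibly with products in both variables \cite{Gan13}.
\item $\Hom(\Delta,\Gamma_g)\cong\HFf(g)$ \cite[Theorem 2.6]{KK}.
\item Up to shifts, there is an exact triangle $V\times gV\to\Gamma_g\to\Gamma_{g\tau_V}$ in $\cC$.
\end{enumerate}
\end{thm}

For (e), Mak and Wu \cite{MW} construct a graded exact Lagrangian cobordism with these three ends when $g=\id$, and one applies $\id\times g$ to it. Cobordisms give exact triangles by \cite{BC}, and in the presence of stops by \cite{Bos}.

The papers \cite{KK,MW} use $\mathbb{F}_2$, so we comment on signs. If $W$ is $2$-connected, its twisted loop spaces are simply connected. Coherent orientations are then unique up to isomorphism, so (d) holds over any field. If also $d\ge3$, the cobordism is $2$-connected and has a unique spin structure. The passage from cobordisms to triangles in \cite{Bos} rests on \cite{GPS24}, which works over $\mathbb{Z}$. Versions of (e) with signs are also proved in \cite{WW,AS19}.

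By Poincar\'e duality, $\Hom(\Gamma_g,\Delta)$ is dual to the fixed-point Floer homology defined with the opposite small slope at infinity. Changing that slope changes the dimension by at most $\dim H^*(\partial_\infty W)$; see \cite{Ulj}. Hence
\begin{equation}
\label{eqn slope}
\dim\HFf(g)\le\dim\Hom(\Gamma_g,\Delta)+\dim H^*(\partial_\infty W).
\end{equation}

\subsection{The two entropies}
Write $\log_+k=\log\max\{k,1\}$. Let $G$ be a generator of $\mathcal{W}(W)$. Let $\delta(G,U)$ be the least number of shifts of $G$ in an iterated cone that has $U$ as a summand.

\begin{definition}
The Floer-theoretic and categorical entropies of $f$ are
\[\hfl(f)=\limsup_{n\to\infty}\tfrac1n\log_+\dim\HFf(f^n),\qquad
\hcat(f)=\lim_{n\to\infty}\tfrac1n\log\delta(G,f^nG).\]
\end{definition}

If $K$ is closed, then $\Hom(K,G)$ is finite-dimensional. So for closed $K,K'$ there is a constant $C$, independent of $n$, with
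\begin{equation}
\label{eqn hom bound}
\dim\HF(K,f^nK')\le C\,\delta(G,f^nG).
\end{equation}

\subsection{Directed categories}
A {\em directed category} $A$ over $\K$ is a dg category with objects $1,\dots,m$ such that $A(i,i)=\K$, $A(i,j)=0$ for $i>j$, and $A(i,j)$ has finite-dimensional cohomology for $i<j$. An ordered collection of Lagrangian spheres defines one, by keeping the identities and the morphisms that increase the index. So does an exceptional collection.

The bimodule $A^*$ induces the Serre functor $\Se$ of $\Perf A$. With derived tensor powers over $A$, we put
\[s_n(A)=\dim H^*\big((A^*)^{\otimes n}\big),\qquad t_n(A)=\dim\HH_*\big(A,(A^*)^{\otimes n}\big),\]
and
\[\hser(A)=\limsup_{n\to\infty}\tfrac1n\log s_n(A),\qquad\hhh(A)=\limsup_{n\to\infty}\tfrac1n\log_+t_n(A).\]
For every bimodule $M$ one has $\Hom(M,A^*)=\HH_*(A,M)^*$. Since $\Se$ is invertible,
\begin{equation}
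\label{eqn traces}
\dim\Hom(\Se^j,\Se)=t_j(A),\qquad\dim\Hom(\Se^j,\id)=t_{j+1}(A).
\end{equation}

Directed categories over the sphere spectrum $\Sph$ are defined in the same way, with finite spectra as morphism objects.

\begin{definition}
A directed category $A$ over $\K$ {\em lifts to $\Sph$} if $A\simeq\tilde A\otimes\K$ for some directed category $\tilde A$ over $\Sph$.
\end{definition}

\section{Proof of Theorem \ref{thm strict}}
\label{section proof}

The proof has three steps. The first translates both entropies into invariants of a directed category. The second realizes directed categories by Lagrangian spheres. The third applies these to two examples, which are constructed in Section \ref{section examples}.

\subsection{The first step}
\label{subsection first step}
Let $V_1,\dots,V_m$ be Lagrangian spheres in $W$ with directed category $A$, and let $f=\tau_{V_1}\circ\dots\circ\tau_{V_m}$.

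\begin{prop}
\label{prop dictionary}
There is a constant $C$ such that
\[\dim\HFf(f^n)\le C+2\sum_{j=0}^nt_j(A).\]
In particular $\hfl(f)\le\hhh(A)$. Moreover, $\hcat(f)\ge\hser(A)$.
\end{prop}

Let $F:\Perf A\to\Perf\cF$ be induced by $A\to\cF$, and let $F^R$ be its right adjoint, which is restriction. Put $T=T_{V_1}\cdots T_{V_m}$. The following lemma is due to Seidel in substance.

\begin{lem}
\label{lem spherical}
There are exact triangles
\[FF^R\to\id\to T,\qquad\id\to F^RF\to\Se[-d],\]
where $\id\to T$ is the composite $\id\to T_{V_1}\to T_{V_1}T_{V_2}\to\dots\to T$. Consequently $TF\cong F\Se[1-d]$.
\end{lem}

\begin{proof}
Expanding the $m$ cones writes $T$ as a complex with one term for each sequence $i_1<\dots<i_k$. The empty sequence gives the identity. The others form the reduced bar complex of $\cF\otimes_A\cF=FF^R$. This is the first triangle.

The functor $F^RF$ is $\cF$ viewed as an $A$-bimodule. Theorem \ref{thm known}(b) gives a map $F^RF\to A^*[-d]$. Its restriction to $A$ vanishes in the derived category, because $\Hom(A,A^*)=\HH_*(A)^*$ is concentrated in degree zero. The induced map $\Cone(A\to F^RF)\to A^*[-d]$ is a quasi-isomorphism on each pair of objects, by Poincar\'e duality.

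Finally, the composite $F\to FF^RF\to F$ is the identity. So $TF\cong\Cone(F\to FF^RF)[1]\cong F\Se[1-d]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop dictionary}]
We ignore shifts throughout.

We begin with $\hcat$. Put $\mathbf V=\bigoplus_iV_i=F(A)$. By Theorem \ref{thm known}(a) and Lemma \ref{lem spherical}, $f^n\mathbf V\cong F\Se^nA$. Therefore $\HF(\mathbf V,f^n\mathbf V)=\Hom(A,F^RF\Se^nA)$ lies in an exact triangle with $\Hom(A,\Se^nA)$ and $\Hom(A,\Se^{n+1}A)$. It follows that
\[s_{n+1}(A)\le s_n(A)+\dim\HF(\mathbf V,f^n\mathbf V).\]
Summing over $n$ and using \eqref{eqn hom bound} gives $\hser(A)\le\hcat(f)$.

For the other estimate, let $\cY$ be the functor from $\cC$ to $\cF$-bimodules that restricts Yoneda modules to product Lagrangians. By Theorem \ref{thm known}(c) and the Yoneda lemma, it has two properties:
\begin{itemize}
\item $\cY(K\times K')\cong\Hom(K,-)\otimes K'$;
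\item $\cY$ is bijective on morphisms whose source is an iterated cone of product Lagrangians.
\end{itemize}
The second half of (c) says that $\cY(\Delta)$ is an auto-equivalence fixing every object. After composing $\cY$ with its inverse, which preserves both properties, we may assume that $\cY(\Delta)=\id$.

Let $g$ be an initial segment of the periodic word $\tau_{V_1}\cdots\tau_{V_m}\tau_{V_1}\cdots$, and let $\tau_V$ be the next letter. Let $\Phi$ be the product of algebraic twists corresponding to $g$. We claim that $\cY(\Gamma_g)\cong\Phi$, and that $\cY$ takes $\Gamma_g\to\Gamma_{g\tau_V}$ to the natural map $\Phi\to\Phi T_V$.

Suppose that $\cY(\Gamma_g)\cong\Phi$. By Theorem \ref{thm known}(a) and (e), $\cY(\Gamma_{g\tau_V})$ is the cone of a map $\Hom(V,-)\otimes\Phi V\to\Phi$. By adjunction, this map is a homogeneous element $c$ of $\Hom(\Phi V,\Phi V)=H^*(S^d)$. Evaluate at $V$ and apply $\Hom(\Phi V,-)$. We obtain
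\[H^*(S^d)\otimes H^*(S^d)\to H^*(S^d),\qquad a\otimes b\mapsto\pm cab.\]
The cone of this map is $\HF(gV,g\tau_VV)$, which has dimension $2$. So the map is onto, and $c$ is a nonzero multiple of the unit. The unit corresponds to the evaluation map, whose cone is $\Phi T_V$. The claim follows by induction.

Now let $N_j$ be the fibre of the composite $\Gamma_{f^j}\to\Gamma_{f^{j+1}}$. It is an iterated cone of product Lagrangians. By the claim and Lemma \ref{lem spherical}, $\cY(N_j)\cong T^jFF^R\cong F\Se^jF^R$. Hence
\[\Hom(N_j,\Delta)\cong\Hom(F\Se^jF^R,\id)\cong\Hom(\Se^j,F^RF).\]
By Lemma \ref{lem spherical} and \eqref{eqn traces}, this has dimension at most $t_j(A)+t_{j+1}(A)$. Summing over $j<n$ bounds $\dim\Hom(\Gamma_{f^n},\Delta)$, and \eqref{eqn slope} completes the proof.
\end{proof}

\subsection{The second step}
\label{subsection second step}

\begin{prop}
\label{prop realization}
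Suppose that $A$ lifts to $\Sph$. For all sufficiently large $d$, it is the directed category of a collection of Lagrangian spheres in a Weinstein manifold $W$ of dimension $2d$, homotopy equivalent to a wedge of $d$-spheres. If $\K=\mathbb{C}$, one can take $W=\{z_0^3+\dots+z_d^3=1\}$.
\end{prop}

We first treat partially ordered sets, and then reduce to that case by mutations. Let $(P,\preceq)$ be a finite poset. We label its elements $1,\dots,|P|$ so that $p\prec q$ implies $p<q$. Its linearizations $\K P$ and $\Sph P$ are directed categories, and we write $\underline p$ for their representable modules.

\begin{lem}
\label{lem poset}
If $P$ has a greatest element, then the conclusion of Proposition \ref{prop realization} holds for $A=\K P$ and all $d\ge\max\{|P|,3\}$.
\end{lem}

\begin{proof}
It suffices to find spheres $V_p$ with the following properties. For $p\prec q$, the group $\HF(V_p,V_q)$ is $\K$ in degree zero. For all other $p<q$, it vanishes. For $p\prec q\prec s$, the product is nonzero. Indeed, the directed category is then formal. If $\top$ is the greatest element, we rescale the generators so that $x_{q\top}x_{pq}=x_{p\top}$, and associativity identifies it with $\K P$.

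Fix $0<\epsilon<1/|P|$. Define $c_p\in\mathbb{R}^P\subset\mathbb{R}^d$ by
\[c_p(s)=\begin{cases}(1-\epsilon)(p-1)&\text{if }s\preceq p,\\(1-\epsilon)p&\text{otherwise.}\end{cases}\]
For $p<q$, we have $\|c_q-c_p\|_\infty<q-p$ if $p\prec q$. Otherwise the coordinate $s=p$ shows that $\|c_q-c_p\|_\infty>q-p$. Choose a norm $\|\cdot\|$ that is smooth away from $0$ and so close to the $\ell^1$-norm that these inequalities hold for its dual norm $\|\cdot\|_*$.

Let $g_p:\mathbb{R}^d\to\mathbb{R}$ be a smooth function which, outside the unit ball, equals
\[g_p(\xi)=|\xi|\,\big(\langle c_p,\xi\rangle+p\|\xi\|\big),\]
where $|\cdot|$ is the Euclidean norm. It is homogeneous of degree $2$ there. So the graph $L_p$ of $dg_p$ is a Lagrangian disk in $T^*\mathbb{R}^d=\mathbb{C}^d$, conical at infinity. We use the invariance of Floer cohomology and its product under isotopies that keep the Lagrangians disjoint at infinity \cite{GPS20}.

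If $p\prec q$, then $g_q-g_p$ is positive at infinity, so it has no critical points there by Euler's identity. For a chain of elements, this persists when we interpolate linearly from $g_p$ to $p|\xi|^2$. We end with transverse Lagrangian subspaces, related by small positive rotations. After replacing every $g_p$ by $-g_p$ if the sign conventions require it, their Floer cohomologies are $\K$ in degree zero and their products are nonzero.

If $p<q$ are incomparable, put $c=c_q-c_p$ and consider
\[|\xi|\,\big(\langle c,\xi\rangle+t\|\xi\|\big),\qquad0\le t\le q-p.\]
At a critical point $\xi\neq0$, the second factor vanishes by Euler's identity, and hence so does its differential. This forces $\|c\|_*=t$, which is false. For $t=0$, the function agrees at infinity with $\chi(|\xi|)\langle c,\xi\rangle$, where $\chi$ is positive, nondecreasing and constant near $0$. This last function has positive derivative in the direction $c$. Thus $\HF(L_p,L_q)=0$.

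Attach Weinstein handles to a large ball along the disjoint Legendrian spheres $\partial L_p$. Let $V_p$ be the union of $L_p$ with the corresponding core. Distinct $V_p$ meet only inside the ball, and the holomorphic strips and triangles between them stay there by \cite[Lemma 7.2]{AS10}. So these spheres have the required properties.

For the last assertion, Futaki and Ueda \cite[Theorem 1.1]{FU} computed the directed category, over $\mathbb{C}$, of a distinguished basis of vanishing cycles of $z_0^3+\dots+z_d^3$. After shifts, it is the $(d+1)$st tensor power of the category with two objects and one arrow. Its objects form the Boolean lattice $\{0,1\}^{d+1}$, ordered lexicographically. The map $p\mapsto\{s:s\preceq p\}$ embeds $P$ as a full subposet. It preserves the total orders if larger $s$ are the more significant coordinates.
\end{proof}

\begin{lem}
\label{lem universality}
Let $\tilde A$ be a directed category over $\Sph$. There is a finite poset $P$ with a greatest element, and an exceptional collection obtained from $(\underline p)_{p\in P}$ by left mutations and shifts, which has a subcollection with directed category $\tilde A$.
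\end{lem}

\begin{proof}
We use induction on the number of objects. For one object, take a point. Suppose that the first $l$ objects are realized by $U_1,\dots,U_l$ in $\Perf\Sph P$. The module $\tilde A(-,l+1)$ is represented by an iterated cone $U$ of the $U_i$, which we view as a diagram of finite spectra indexed by $P^{\mathrm{op}}$.

After a shift, $U$ has the form $p\mapsto\Sigma^\infty D(p)$, where the $D(p)$ are pointed subcomplexes of a finite simplicial complex $D$, and the structure maps are inclusions. To see this, build $U$ by finitely many cones on maps $\Sigma^k\underline p\to U'$. Such a map is an element of $\pi_kU'(p)$. By Freudenthal's theorem, after suspending enough times it is represented by a simplicial map from a sphere to the complex $D'(p)$ already constructed. We attach a triangulated cell along this map to every $D'(p_0)$ with $p_0\preceq p$.

Let $Q$ be the set of simplices of $D$, ordered by reverse inclusion. Put $P'=P\sqcup Q\sqcup\{\top\}$, where $p\prec q$ if the simplex $q$ lies in $D(p)$, and where $\top$ is greatest. We list $P$ first, then $Q$, then $\top$. The left mutation of $\underline\top$ through the objects of $Q$ is
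\[U_{l+1}=\Cone\Big(\operatorname*{hocolim}_{q\in Q}\underline q\longrightarrow\underline\top\Big).\]
Indeed, the homotopy colimit takes the value $\Sph$ at each $q_0\in Q$, since $\{q:q\succeq q_0\}$ has a least element. So $U_{l+1}$ vanishes on $Q$.

At $p\in P$, the homotopy colimit is $\Sigma^\infty_+$ of the nerve of $\{q\in Q:q\succ p\}$. This nerve is the barycentric subdivision of $D(p)$. Hence $U_{l+1}(p)\simeq\Sigma\Sigma^\infty D(p)$, naturally in $p$. After a shift, $U_{l+1}$ restricts to $U$ on $P$. Now apply the earlier mutations to the objects of $P$. The result contains $(U_1,\dots,U_{l+1})$, which realizes the first $l+1$ objects of $\tilde A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop realization}]
Apply Lemma \ref{lem universality} to a lift of $A$, and tensor with $\K$. Realize $\K P$ by spheres using Lemma \ref{lem poset}, and let $F:\Perf\K P\to\Perf\cF$ be the resulting functor.

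Suppose that $U$ precedes $U'$ in an exceptional collection. By Lemma \ref{lem spherical}, the cone of $\Hom(U,U')\to\Hom(FU,FU')$ is a shift of $\Hom(U',U)^*=0$. This has two consequences. First, $F$ identifies the directed category of any exceptional collection with that of its image. Second, $F$ takes the left mutation of $U'$ through $U$ to $T_{FU}(FU')$. By Theorem \ref{thm known}(a) and induction, every object of the mutated collection is therefore sent to a Lagrangian sphere.
\end{proof}

\subsection{The third step}
Section \ref{section examples} proves the following.

\begin{prop}
\label{prop examples}
\mbox{}
\begin{enumerate}
\item Over $\mathbb{Q}$, there is a directed category $A$ that lifts to $\Sph$, with $t_n(A)$ bounded and $\hser(A)\ge\log9$.
\item Over each $\mathbb{F}_p$, there is a directed category $A$ that lifts to $\Sph$, with $\hhh(A)<\hser(A)$.
\end{enumerate}
\end{prop}

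The numbers $s_n$ and $t_n$ are unchanged by field extensions. So Propositions \ref{prop dictionary}, \ref{prop realization} and \ref{prop examples} prove Theorem \ref{thm strict} in positive characteristic and for $\K=\mathbb{C}$. Our bounds on both entropies pass through dimensions of Floer homology groups, and these are the same for all fields of characteristic zero. This completes the proof of Theorem \ref{thm strict}. \qed

\section{The two examples}
\label{section examples}

\subsection{Gluing along a quiver}
Let $X$ be a smooth projective variety with a full exceptional collection, and let $B$ be its directed category. Perfect $B$-bimodules correspond to kernels $K\in D^b(X\times X)$. Tensor product corresponds to convolution, and $\HH_*(B,K)$ is the cohomology of the derived restriction of $K$ to the diagonal. The dual bimodule $K^*$ is the transpose of $K^\vee\otimes\omega_{X\times X}[2\dim X]$. In particular, $B^*$ is $\omega_X[\dim X]$ placed on the diagonal.

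Write $|K|$ for the dimension of the cohomology of $K$ as a bimodule. The reduced bar complexes of $B$ are finite, so for some constant $C$,
\begin{equation}
\label{eqn crude}
|K\otimes_BK'|\le C|K||K'|,\qquad\dim\HH_*(B,K)\le C|K|.
\end{equation}

Take a quiver without oriented cycles, and put a kernel on each arrow. Let $R$ consist of one copy of $B$ for each vertex. The kernels form an $R$-bimodule $\mathcal{N}$, and the derived tensor algebra $A=T_R\mathcal{N}$ is a directed category. It lifts to $\Sph$ if $B$ and the kernels do.

A {\em step} consists of a path, possibly trivial, traversed backward, followed by at most one arrow traversed forward. Its kernel is the dual of the bimodule of the path, tensored with the bimodule of the arrow. A {\em word} $w$ is a composable sequence of steps, and $K_w$ is the convolution of their kernels.

\begin{lem}
\label{lem words}
We have $t_n(A)\le\sum_w\dim\HH_*(B,K_w)$, where $w$ ranges over closed words with $n$ steps. Also, $(A^*)^{\otimes n}$ has a finite filtration whose quotients are shifts of the $K_w$, where $w$ ranges over words with $n$ steps whose last step has no forward arrow. This filtration respects any additional grading of the arrows.
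\end{lem}

\begin{proof}
The diagonal bimodule of $A$ is the cone of $A\otimes_R\mathcal{N}\otimes_RA\to A\otimes_RA$. Insert this at each tensor product over $A$, and use that $A^*$, as an $R$-bimodule, is the sum of the duals of the paths.
\end{proof}

\subsection{The example in characteristic zero}
Choose a plane cubic $E$ over $\mathbb{Q}$ in Weierstrass form with a rational point $x$ of infinite order. Let $Y$ be the blow-up of $\mathbb{P}^2$ at $x,2x,\dots,9x$, and write $E$ also for the strict transform. Then $\omega_Y=\cO(-E)$, and $\cL=\cO(E)|_E$ has degree zero and infinite order. Thus
\begin{equation}
\label{eqn vanishing}
H^*(E,\cL^k)=0\quad\text{for all }k\ne0.
\end{equation}
The surface $Y$ has a full exceptional collection \cite{Orlov}, and hence so does $X=Y\times Y$. Put $Z=E\times E\subset X$. We take the quiver $1\to2$, with the kernel $M=\cO_Z$ placed on the diagonal. Since $\omega_Z$ is trivial, $M^*\cong M[2]$.

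\begin{proof}[Proof of Proposition \ref{prop examples}(1)]
Every directed category over $\mathbb{Q}$ lifts to $\Sph$. Indeed, suppose that its first $l$ objects have been lifted. The module defining the next object is an iterated cone of these. Every morphism between objects that lift has a nonzero multiple that lifts, and rescaling does not change its cone. So the module lifts too.

We now bound $t_n$. A closed word with $n$ steps contains $M$ and $M^*$ the same number $a\le n$ of times. Up to shift, its kernel is the derived tensor product $\cO_Z^{\otimes2a}\otimes\omega_X^{n-a}$, placed on the diagonal. Therefore
\[\dim\HH_*(B,K_w)\le\sum_k\dim H^*\big(X,\Omega^k_X\otimes\cO_Z^{\otimes2a}\otimes\omega_X^{n-a}\big).\]

Suppose that $a\ge1$. We have $\cO_E\otimes\cO_E=\cO_E\oplus\cL^{-1}[1]$ and $\omega_Y|_E=\cL^{-1}$. Also, $\Omega_Y|_E$ is an extension of $\cO_E$ by $\cL^{-1}$. So the complexes on the right are filtered by shifts of the line bundles $\cL^{-i}\boxtimes\cL^{-j}$ on $Z$, with $i,j\ge n-a$. By \eqref{eqn vanishing}, only $i=j=0$ contributes. This requires $a=n$. There is just one such word, and the trivial bundle occurs in it four times. Hence all words with $a\ge1$ together contribute at most $16$.

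There are two words with $a=0$. Each contributes at most
\[\Big(\sum_k\dim H^*(Y,\Omega_Y^k(-nE))\Big)^2.\]
This is independent of $n\ge1$, since $\Omega^k_Y(-nE)|_E$ is acyclic by \eqref{eqn vanishing}. So $t_n(A)$ is bounded.

For the lower bound, regard $A$-modules as triples $(U_1,U_2,\cO_Z\otimes U_1\to U_2)$ with $U_i\in D^b(X)$. Evaluation at the vertex $i$ has a left adjoint $P_i$ and a right adjoint $I_i$, given by
\begin{align*}
P_1U&=(U,\cO_Z\otimes U),&P_2U&=(0,U),\\
I_1U&=(U,0),&I_2U&=(\cO_Z^\vee\otimes U,U).
\end{align*}
Serre duality gives $\Se P_iU\cong I_i(U\otimes\omega_X[4])$, and there are exact triangles
\[P_2(\cO_Z\otimes U)\to P_1U\to I_1U,\qquad P_2U\to I_2U\to I_1(\cO_Z^\vee\otimes U).\]
Let $U$ be the skyscraper sheaf of a rational point of $Z$. Then $\cO_Z\otimes U$ and $\cO_Z^\vee\otimes U$ are each a sum of four shifts of $U$. Put
\[b_{2n}=\dim\Hom(A,\Se^nP_2U),\qquad b_{2n-1}=\dim\Hom(A,\Se^nP_1U).\]
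The two triangles give $4b_i\le b_{i-1}+b_{i+1}$ for $i\ge1$. Since $b_0=b_1>0$, induction gives $b_{i+1}\ge3b_i$ for $i\ge1$. Finally $b_{2n}\le Cs_n(A)$, because $P_2U$ is a fixed perfect module. So $\hser(A)\ge\log9$.
\end{proof}

\subsection{The example in positive characteristic}
Let $E\subset\mathbb{P}^2$ be an elliptic curve over $\mathbb{F}_p$ in Weierstrass form. Put $X=\mathbb{P}^2\times\mathbb{P}^2$ and $Z=E\times E\subset X$, and let $B$ be given by the line bundles $\cO(i,j)$ with $0\le i,j\le2$. Consider the two isogenies of degree $4$
\[\gamma_j:Z\to Z,\qquad\gamma_j(x,y)=(x+jy,\,2y),\qquad j\in\{0,1\}.\]
We represent their graphs by Koszul complexes, because these lift to $\Sph$.

On $X\times X=(\mathbb{P}^2)^4$, write $\cO(\ell)$ for $\cO(\ell,\ell,\ell,\ell)$. Choose $\ell$ and $r$ so that each graph is the zero scheme of $r$ sections of $\cO(\ell)$. Let $K_j$ be the corresponding Koszul complex, twisted by $\cO(r\ell+2)$. Put
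\[M=K_0\oplus K_1,\qquad\rho=2^{r-4}.\]

\begin{lem}
\label{lem lift}
The category $B$ and the bimodule $M$ lift to $\Sph$.
\end{lem}

\begin{proof}
The monomials in the twelve homogeneous coordinates define a $\mathbb{Z}^4$-graded commutative ring spectrum $\Sph[\mathbb{N}^{12}]$. Its $\pi_0$ is the polynomial ring over $\mathbb{Z}$. In the same way, monomials in six coordinates give a lift of $B$.

Lift the $r$ sections to polynomials over $\mathbb{Z}$, and take the tensor product over $\Sph[\mathbb{N}^{12}]$ of the cones of multiplication by them. The graded pieces of this module are finite spectra. Those in the appropriate degrees form a bimodule over the lift of $B$. Tensoring with $\mathbb{F}_p$ gives graded pieces of the Koszul complex over the polynomial ring. They compute the bimodule $K_j$, because the twist ensures that none of the line bundles involved has higher cohomology.
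\end{proof}

For the estimates we extend scalars to $\overline{\mathbb{F}}_p$. We use the excess formula for Koszul complexes. Suppose that a section of a vector bundle $\mathcal{V}$ on a smooth variety vanishes on a local complete intersection $G$, with ideal sheaf $I$. Then the homology sheaves of its Koszul complex are the exterior powers of the vector bundle
\begin{equation}
\label{eqn excess}
\cE=\ker\big(\mathcal{V}^\vee|_G\to I/I^2\big),\qquad\operatorname{rk}\cE=\operatorname{rk}\mathcal{V}-\operatorname{codim}G.
\end{equation}
Indeed, after a local change of basis the section is a regular sequence followed by zeros.

\begin{lem}
\label{lem size}
There is $c>0$ such that the alternating convolution $K=B^*MB^*\cdots MB^*$, with $k$ copies of $M$, satisfies $|K|\ge c\,(8\rho)^k$.
\end{lem}

\begin{proof}
The sheaf $\cO_{X\times\{0\}}$ is a fixed iterated cone of the generators of $D^b(X\times X)$. So the dimension of the cohomology of the derived restriction of $K$ to $X\times\{0\}$ is at most a constant times $|K|$.

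This cohomology is a sum of $2^k$ terms, one for each choice of $j_1,\dots,j_k$. Each term is the cohomology of a twisted Koszul complex on $X^k$ with $rk$ equations. Its zero scheme is the kernel of $\gamma_{j_k}\cdots\gamma_{j_1}$. This is a finite group scheme of order $4^k$, and so a local complete intersection. By \eqref{eqn excess}, each term has dimension $4^k2^{rk-4k}=(4\rho)^k$.
\end{proof}

The next lemma shows that Hochschild homology grows only like $(4\rho)^k$, even when some copies of $M^*$ are mixed in.

\begin{lem}
\label{lem trace}
There is a constant $C$ with the following property. Let $K$ be a convolution, in any order, of $a$ copies of $M$, $b$ copies of $M^*$ and at most $n$ copies of $B^*$, where $b<a\le n$. Then
\[\dim\HH_*(B,K)\le Cn^2(4\rho)^{a+b}.\]
\end{lem}

\begin{proof}
Put $u=a+b$. The Hochschild homology is a direct sum indexed by the digits $\mathbf j=(j_1,\dots,j_u)\in\{0,1\}^u$. Up to twist and shift, $K_j^*$ is the transpose of $K_j$. So each summand is the cohomology of a Koszul complex on $X^u$ with $ru$ equations, twisted by a line bundle $\mathcal{M}$. The multidegree of $\mathcal{M}$ has $\ell^1$-norm $O(n)$.

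The zero scheme $G_{\mathbf j}$ is the subgroup scheme of $Z^u$ defined by
\[z_{i+1}=\gamma_{j_i}(z_i)\ \text{ at a letter }M,\qquad z_i=\gamma_{j_i}(z_{i+1})\ \text{ at a letter }M^*,\]
where $i\in\mathbb{Z}/u$ and $z_i=(x_i,y_i)$. Translating all the $x_i$ simultaneously gives $G_{\mathbf j}\cong E\times H_{\mathbf j}$, where $H_{\mathbf j}$ is the subgroup scheme $x_1=0$. We first bound the order of $H_{\mathbf j}$, and then the cohomology.

{\em The order of $H_{\mathbf j}$.} Let $\Lambda$ be the abelian group with generators $e_i$, $i\in\mathbb{Z}/u$, and relations $e_{i+1}=2e_i$ at a letter $M$ and $e_i=2e_{i+1}$ at a letter $M^*$. The determinant of these relations shows that
\[|\Lambda|=2^a-2^b=2^bq,\qquad q=2^{a-b}-1.\]
The equations for the $x_i$ impose one further relation on the $y_i$, namely
\[v_{\mathbf j}=\sum_{\text{letters }M}j_ie_i-\sum_{\text{letters }M^*}j_ie_{i+1}.\]
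Thus $H_{\mathbf j}=\Hom(\Lambda/v_{\mathbf j},E)$. It is a product of group schemes $E[k]$, and its order is $|\Lambda/v_{\mathbf j}|^2$. In particular, $G_{\mathbf j}$ is a local complete intersection of dimension one.

Let $k_i$ be the number of letters $M$ minus the number of letters $M^*$ before position $i$. Then $e_i\mapsto2^{k_i}$ defines a surjection $\Lambda\to\mathbb{Z}/q$ whose kernel has order $2^b$. If $\bar v_{\mathbf j}$ is the image of $v_{\mathbf j}$, we get
\[|H_{\mathbf j}|\le4^b\gcd(\bar v_{\mathbf j},q)^2.\]
For each $k$ with $0\le k<a-b$, choose a letter $M$ with $k_i=k$. Fix the digits at the other $2b$ letters. As the chosen digits vary, $\bar v_{\mathbf j}$ runs through $q+1$ consecutive residues, so it takes each value at most twice. Moreover,
\[\sum_{v\bmod q}\gcd(v,q)^2\le\sum_{q'\mid q}q'^2\cdot\frac q{q'}\le q^2(1+\log q).\]
Altogether,
\begin{equation}
\label{eqn count}
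\sum_{\mathbf j}|H_{\mathbf j}|\le2^{2b}\cdot4^b\cdot2q^2(1+\log q)\le2(1+u)\,4^u.
\end{equation}

{\em The cohomology.} The bundle $\cE$ of \eqref{eqn excess} has rank $ru-4u+1$, so its exterior algebra has rank $2\rho^u$. Filter $\cO_{H_{\mathbf j}}$ by $|H_{\mathbf j}|$ residue fields. This reduces us to bounding the cohomology of $\bigwedge^i\cE\otimes\mathcal{M}$ on the elliptic curves $E'=E\times\{h\}$.

On $E'$, the hyperplane bundle of each factor $\mathbb{P}^2$ of $X^u$ has degree $0$ or $3$. Hence $\mathcal{V}^\vee|_{E'}$ is a sum of line bundles of bounded degree, and $\mathcal{M}|_{E'}$ has degree $O(n)$. Thus $\bigwedge^i\cE\otimes\mathcal{M}$ is a subbundle of a sum of line bundles of degree $O(n)$. It injects into a sum of as many of these as its rank, so its $h^0$ is at most $O(n)$ times its rank.

The dualizing sheaf of $G_{\mathbf j}$ is trivial, so adjunction gives $\det(I/I^2)\cong\omega_{X^u}|_{G_{\mathbf j}}$. It follows that $\cE|_{E'}$ has degree $O(n)$, and that $\bigwedge^i\cE\otimes\mathcal{M}$ has slope $O(n)$. By Riemann--Roch, its $h^1$ is also at most $O(n)$ times its rank.

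So the summand indexed by $\mathbf j$ has dimension $O(n\rho^u|H_{\mathbf j}|)$, and \eqref{eqn count} finishes the proof.
\end{proof}

It remains to choose a quiver for which the dominant words consist mostly of copies of $M$.

\begin{proof}[Proof of Proposition \ref{prop examples}(2)]
Let $N$ be a large integer. Take the quiver with arrows $1\to2$, $2\to3$ and $1\to3$. Put $B^{\oplus N^2}$ on each of the first two arrows and $M^{\oplus N^3}$ on the third. The resulting category $A$ lifts to $\Sph$ by Lemma \ref{lem lift}.

There are at most $7\cdot4=28$ kinds of steps. Call a step {\em good} if it goes backward along $1\to2\to3$ and then forward along $1\to3$. The kernel of the good step is $B^*M$ with multiplicity $N^7$. Every other step has multiplicity at most $N^6$.

Give the arrow $1\to3$ degree $1$ and the other two arrows degree $-1$. The top degree in $(A^*)^{\otimes n}$ is $3n-1$. It is attained by a single word in Lemma \ref{lem words}, namely $n-1$ good steps followed by the backward path $1\to2\to3$. The kernel of this word is therefore a direct summand. Lemma \ref{lem size} gives
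\[\hser(A)\ge\log(8\rho N^7).\]

Now consider a closed word with $n$ steps, of which $t$ are not good. Its kernel consists of at most $N^{7n-t}$ copies of a convolution $K$ of $a$ copies of $M$, $b$ copies of $M^*$, and at most $n$ copies of $B^*$. Here $n-t\le a\le n$ and $b\le t$. If $t<n/2$, Lemma \ref{lem trace} gives $\dim\HH_*(B,K)\le Cn^2(4\rho)^{n+t}$. If $t\ge n/2$, then \eqref{eqn crude} gives $\dim\HH_*(B,K)\le C_0^n\le C_0^{2t}$ for some $C_0\ge1$. In both cases,
\[\dim\HH_*(B,K)\le Cn^2(4\rho)^nC_1^t,\]
with constants independent of $N$. There are at most $\binom nt28^t$ such words. Lemma \ref{lem words} now gives
\[t_n(A)\le Cn^2(4\rho N^7)^n\Big(1+\frac{28C_1}N\Big)^n.\]
For $N>28C_1$ we conclude that $\hhh(A)<\log(8\rho N^7)\le\hser(A)$.
\end{proof}

\section{Proof of Theorem \ref{thm formula}}
\label{section formula}
In this section the coefficient field is $\mathbb{F}_2$. The idea is to join all the thimbles of a Lefschetz fibration into one sphere. The next lemma shows that this changes Floer homology by a bounded amount.

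\begin{lem}
\label{lem bounded}
Let $W_0$ be a subdomain of a Liouville manifold, and let $K,K'$ be Lagrangians in that manifold. Suppose that, near $\partial W_0$, they are cylindrical and disjoint and their primitives vanish. Suppose also that, outside $W_0$, they meet transversally in $c$ points. Then every automorphism $g$ supported in the interior of $W_0$ satisfies
\[\big|\dim\HF(K,gK')-\dim\HF(K\cap W_0,gK'\cap W_0)\big|\le5c.\]
\end{lem}

\begin{proof}
Choose the almost complex structure to be of contact type near $\partial W_0$. By \cite[Lemma 7.2]{AS10}, a strip with both ends in $W_0$ stays in $W_0$. So the second differential is obtained from the first by deleting $c$ rows and $c$ columns. The number of generators changes by $c$, and the rank of the differential changes by at most $2c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm formula}]
By \cite{GP}, after a deformation $W$ is the total space of a Lefschetz fibration. Let $L=L_1\sqcup\dots\sqcup L_k$ be a basis of disjoint thimbles. Using the Liouville flow, we may assume that they are cylindrical from a collar of $\partial W_0$ outward. Their boundaries are connected, so we may choose primitives that vanish there.

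Stop $W$ at a fibre. The resulting partially wrapped category is smooth, proper and generated by the thimbles, and the wrapping of the thimbles is finite \cite{GPS24}. Adding the stop does not change $\hcat(f)$, and on a smooth proper category the entropy is the growth rate of morphism spaces \cite{DHKK}. As in \cite{BL}, this gives
\begin{equation}
\label{eqn thimbles}
\hcat(f)=\lim_{n\to\infty}\tfrac1n\log\dim\HF(L^w,f^nL),
\end{equation}
where $L^w$ is a wrapping of $L$ that does not depend on $f$ or $n$.

Attach $k-1$ Weinstein $1$-handles to $W_0$ so that the $L_i$ extend to their boundary connected sum. This is a Lagrangian disk. Attach a critical handle along its boundary, and let $W'$ be the completion. The disk and the core form a Lagrangian sphere $S$, with $S\cap W_0=L\cap W_0$. The Liouville form vanishes on $S\setminus W_0$, and the gradings extend over the handles.

Perturb $S$ to a transverse sphere $S'$, by a Hamiltonian that is linear with small positive slope near $\partial W_0$. The primitive of $S'$ still vanishes near $\partial W_0$. After a compactly supported isotopy of $L^w$, we may assume that $L^w$ is given by the same perturbation on a neighborhood of $W_0$. Apply Lemma \ref{lem bounded} to the pair $(S',S)$ in $W'$ and to the pair $(L^w,L)$ in $W$. We find that
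\[\dim\HF(S,f^nS)=\dim\HF(L^w,f^nL)+O(1).\]

Now work in $W'$, and put
\[a_n=\dim\HFf(f^n),\qquad b_n=\dim\HFf(f^n\circ\tau_S),\qquad c_n=\dim\HF(S,f^nS).\]
By \eqref{eqn thimbles}, the exponential growth rate of $c_n$ is $\hcat(f)$. By \cite[Theorem 3.2]{KK}, Floer-theoretic entropy is unchanged when an automorphism of a subdomain is extended by the identity. So the growth rate of $a_n$ is $\hfl(f)$, which is at most $\hcat(f)$ by \eqref{eqn Lee}. Applying $\Hom(\Delta,-)$ to the triangle in Theorem \ref{thm known}(e) gives
\[c_n\le a_n+b_n,\qquad b_n\le a_n+c_n.\]
By the first inequality, the larger of the growth rates of $a_n$ and $b_n$ is at least $\hcat(f)$. By the second, it is at most $\hcat(f)$.
\end{proof}

\end{document}
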